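\documentclass[aps,pra]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title{Complete stopping of bright solitons in a static optical waveguide with varying parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bright soliton can be brought exactly to rest in a lossless Kerr waveguide whose parameters are smooth, bounded and independent of time. For every input speed we give an explicit slowly varying waveguide, of length of order $1/\ep$, in which the nonlinear Schr\"odinger equation has a solution that stays within $O(\ep)$ of a moving soliton for all negative times and then converges exponentially to a standing wave. The velocity tends to zero, the stopping distance is finite, and all of the optical energy is stored. We also show that every pulse of the same optical energy within $O(\ep)$ of the soliton is held at the stopping point forever after a suitable finite frequency shift. The same waveguide gives arbitrarily long delays, with a bound on the distortion that does not depend on the delay.
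\end{abstract}

\maketitle

\section{Introduction}

An optical soliton keeps its shape because the Kerr effect compensates dispersion \cite{Hasegawa,Agrawal}. This makes it a natural carrier of information, and raises the question of whether it can also be halted and stored. In an inhomogeneous waveguide the pulse obeys a nonlinear Schr\"odinger equation (NLSE) with variable coefficients, and the control of its amplitude and width is well understood \cite{Serkin,Kru}.

The control of velocity is harder. Light can be stopped by changing the medium while the pulse is inside it \cite{Yanik,Rybin}, and Baines and Van Gorder stopped NLSE solitons by modulating dispersion and nonlinearity in time \cite{Baines}. For a static waveguide, Kruglov and Triki \cite{KT} obtained exact waves whose velocity tends to zero as a free parameter $q$ tends to infinity. The velocity is nonzero for every finite $q$. Moreover, $q$ shifts the carrier frequency, so the limit leaves the range in which an envelope equation applies.

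Trapping by static defects and apodized gratings has been studied with simulations and reduced models \cite{GSW,GHW,Mak}. The closest physical picture is that of Al Sakkaf and Al Khawaja \cite{AlK}, who find the critical speed of a scattered soliton by equating its energy to that of an unstable trapped mode. On the rigorous side, a soliton in a medium varying on the scale $1/\ep$ follows Newton's law for times up to order $\ep^{-1}\ln(1/\ep)$ \cite{BJ,FGJS,HZ}. Mu\~noz \cite{Munoz} described transmission and reflection for all times, away from the critical speed. Standing waves at a maximum of a potential are known to exist and to be unstable \cite{FW,Oh}. To our knowledge, it has not been shown that a moving soliton can evolve into such a wave with nothing left over.

In this paper we prove that it can, for any input speed. The main step is a bound on the radiation that is proportional to the distance of the soliton from its final state, and therefore holds on an infinite time interval. Our tools are the modulation and energy method \cite{Weinstein,FGJS,HZ}, Merle's compactness argument \cite{Merle}, monotonicity and virial estimates \cite{MMT,KMM}, and Wa\.zewski's shooting principle \cite{Waz}.

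The paper is arranged as follows. Section II gives the model, the conditions on its parameters and the standing wave. Section III derives the velocity of the soliton and the radiation bound. Section IV constructs the completely stopped solution, and Sec.~V treats general input pulses. Explicit waveguides are given in Sec.~VI, and conclusions in Sec.~VII.

\section{Standing soliton solution of NLSE with varying parameters}

In this section we fix the model and construct the final state. The equation used in Ref.~\cite{KT} is
\begin{equation}
i\psi_z+i\beta_1(z)\psi_t-\tfrac12\beta_2(z)\psi_{tt}+\gamma(z)|\psi|^2\psi=0. \label{KT}
\end{equation}
It conserves $\int|\psi|^2dt$ and the mean frequency shift $\bar q=\Imag\int\bar\psi\psi_t\,dt/\int|\psi|^2dt$. The mean arrival time obeys the standard moment identity $d\langle t\rangle/dz=\beta_1-\bar q\beta_2$. With bounded coefficients, every pulse thus crosses every finite section in finite time and leaves no energy behind. This is because Eq.~(\ref{KT}) expands the wave number in powers of the frequency, and that expansion is singular at zero group velocity.

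Expanding the frequency in powers of the wave number instead gives the form of the NLSE that is regular there:
\begin{equation}
i\psi_t+\tfrac12\psi_{zz}-V(\ep z)\psi+g(\ep z)|\psi|^2\psi=0. \label{nls}
\end{equation}
Here $V$ is the local cutoff frequency and $g$ is the Kerr coefficient. Equations of this form describe waveguides near cutoff, whispering-gallery solitons in a fiber of varying radius \cite{Sumetsky}, and condensates. Equation (\ref{nls}) is globally well posed in $H^1$ \cite{Caz}. It conserves the optical energy $N=\int|\psi|^2dz$ and the Hamiltonian
\[
E=\int\left(\tfrac12|\psi_z|^2+V|\psi|^2-\tfrac12g|\psi|^4\right)dz,
\]
while the momentum $P=\Imag\int\bar\psi\psi_z\,dz$ satisfies
\begin{equation}
\dot P=-\ep\int\left(V'|\psi|^2-\tfrac12g'|\psi|^4\right)dz. \label{P}
\end{equation}
The velocity of a pulse is $P/N$. We choose units in which $N=2$. The soliton of the medium frozen at $\ep z=X$ is then
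\[
Q_X(y)=\sqrt{g(X)}\,\sech\big(g(X)y\big).
\]
Its Hamiltonian is $2W(X)$ and its frequency is $\nu(X)$, where
\[
W=V-g^2/6,\qquad \nu=V-g^2/2.
\]

We take $V$ and $g$ even, smooth and bounded with all their derivatives, with $\inf g>0$, and impose two conditions:
\begin{itemize}
\item[(A)] $W(X)<W(0)$ for $X\ne0$, and $W''(0)=-\lambda^2$ with $\lambda>0$;
\item[(B)] $\nu(X)<\inf V$ for all $X$.
\end{itemize}
Thus the soliton sees a barrier, and its frequency stays below the radiation band. Fix $L>0$ and put
\[
U(X)=2[W(0)-W(X)],\qquad v=\sqrt{U(L)}.
\]
Below, $\ep$ is sufficiently small and $|X|\le2L$. The constants $c,C>0$ and those in $O(\cdot)$ depend on $V,g,L$, but not on $\ep$ or time. We write $\|\cdot\|$ for the $H^1$ norm, and $A_1\asymp A_2$ for $cA_2\le A_1\le CA_2$. By (A), $U\asymp X^2$.

With $Q=Q_X$, $g=g(X)$ and $\Lambda=\frac12+y\partial_y$, the operators
\[
L_+=-\tfrac12\partial_y^2+\tfrac12g^2-3gQ^2,\qquad L_-=-\tfrac12\partial_y^2+\tfrac12g^2-gQ^2
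\]
satisfy
\begin{equation}
L_-(yQ)=-Q',\qquad L_+(Q+yQ')=-g^2Q,\qquad L_+\Lambda Q=gQ^3-g^2Q. \label{id}
\end{equation}
We use the following result of Weinstein \cite{Weinstein}. The kernels of $L_+$ and $L_-$ are spanned by $Q'$ and $Q$ respectively, and for $w=w_1+iw_2\in H^1$,
\begin{equation}
\int(w_1L_+w_1+w_2L_-w_2)\ge c\|w\|^2-C\Big[\Big(\int Qw_1\Big)^2+\Big(\int yQw_1\Big)^2+\Big(\int Qw_2\Big)^2\Big]. \label{Wei}
\end{equation}

\medskip\noindent\textbf{Standing wave.}
Equation (\ref{nls}) has a solution $e^{-i\mu t}\varphi(z)$ with $\varphi$ real and even, $\int\varphi^2=2$, and, for some $c_0>0$,
\begin{equation}
\big\|e^{c_0\sqrt{1+z^2}}(\varphi-Q_0)\big\|_{H^2}+|\mu-\nu(0)|\le C\ep^2. \label{phi}
\end{equation}
This is a variant of Ref.~\cite{FW}, and we include the proof. Linearizing the stationary equation and the normalization at $(Q_0,\nu(0))$ gives, on even functions, the self-adjoint operator
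\[
(u,m)\mapsto\Big(A_\ep u-3g(\ep z)Q_0^2u-mQ_0,\ -\int Q_0u\Big),\qquad A_\ep=-\tfrac12\partial_z^2+V(\ep z)-\nu(0).
\]
By (B), $A_\ep\ge c$. Suppose that the inverse is not bounded into $H^2\times\mathbb R$ uniformly as $\ep\to0$. Then a normalized sequence with images tending to zero has a weak limit with $L_+u=mQ_0$ and $\int Q_0u=0$. Since $u$ is even and $\int Q_0(Q_0+zQ_0')=1$, Eq.~(\ref{id}) forces $m=0$ and $u=0$. Along the sequence we then have $Q_0^2u\to0$ in $L^2$, hence $A_\ep u\to0$ and $u\to0$ in $H^2$, a contradiction.

Conjugation by the weight in Eq.~(\ref{phi}) changes the operator by $O(c_0)$, so the bound also holds with a small fixed weight. The residual of $(Q_0,\nu(0))$ is $O(\ep^2)$ because $V'(0)=g'(0)=0$. The contraction principle now gives Eq.~(\ref{phi}).

\medskip\noindent\textbf{Transported profile.}
We carry the exact profile $\varphi$ along the waveguide by the similarity transformation
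\[
\Phi_X(y)=s^{1/2}\varphi(sy),\qquad s=g(X)/g(0).
\]
Then $\int\Phi_X^2=2$ and $\partial_X\Phi_X=(g'/g)\Lambda\Phi_X$, and $\Phi_X-Q_X=O(\ep^2)$ in a weighted $H^2$ norm. Define
\[
H_X(f)=\int\left(\tfrac12|f'|^2+V(X+\ep y)|f|^2-\tfrac12g(X+\ep y)|f|^4\right)dy,\qquad W_\ep(X)=\tfrac12H_X(\Phi_X).
\]
Odd moments vanish in the Taylor expansion in $\ep y$, so $W_\ep=W+O(\ep^2)$ in $C^2$. Both functions are even, and hence
\begin{equation}
2[W_\ep(0)-W_\ep(X)]=U(X)\,[1+O(\ep^2)]. \label{U}
\end{equation}

Let $\nu_\ep=V(X)-s^2[V(0)-\mu]=\nu(X)+O(\ep^2)$. By the equation for $\varphi$, the residual of $\Phi=\Phi_X$ is
\begin{align*}
R&=-\tfrac12\Phi''+[V(X+\ep y)-\nu_\ep]\Phi-g(X+\ep y)\Phi^3\\
&=\big\{V(X+\ep y)-V(X)-s^2[V(\ep sy)-V(0)]\big\}\Phi-\big\{g(X+\ep y)-s\,g(\ep sy)\big\}\Phi^3.
\end{align*}
Both braces vanish for $X=0$ and also for $\ep y=0$. They are therefore $O(|X|\ep|y|)$, and their parts even in $y$ are $O(|X|\ep^2y^2)$, up to a factor $1+|y|$. As $\Lambda\Phi$ is even,
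\begin{equation}
\|R\|_{L^2}\le C\ep|X|,\qquad \Big|\int R\,\Lambda\Phi\Big|\le C\ep^2|X|. \label{R}
\end{equation}
The factor $|X|$ is what will allow us to reach infinite times.

\section{Soliton velocity and radiation in the varying waveguide}

In this section we consider any solution with $N=2$ that is close to a moving soliton. We set $k=P/2$ and write
\begin{equation}
\psi=e^{i\theta+iky}f(y,t),\qquad f=\Phi_X+w,\qquad y=z-a,\qquad X=\ep a. \label{dec}
\end{equation}
The phase $\theta(t)$ and the position $a(t)$ are fixed by
\begin{equation}
\int\Phi w_2=0,\qquad\int y\Phi w_1=0, \label{orth}
\end{equation}
where $w=w_1+iw_2$. At $w=0$ the Jacobian of these conditions in $(\theta,a)$ is triangular with diagonal $(-2,-1)$. The decomposition therefore persists, with $C^1$ parameters, while $n=\|w\|$ is below a small constant. We assume this, together with $|X|\le2L$ and $|k|\le2+\max\sqrt U$. Since $N(f)=2$ and $P(f)=0$,
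\begin{equation}
\int\Phi w_1=O(n^2),\qquad\int\Phi'w_2=O(n^2). \label{con}
\end{equation}
We use the notation
\[
\rho=\sqrt{X^2+k^2},\qquad h=\tfrac12k^2+W_\ep(X),\qquad\delta=\ep^2|X|+\ep n+n^2.
\]

\medskip\noindent\textbf{Energy balance.}
We have $E=k^2+H_X(f)$. Expanding $H_X-\nu_\ep N$ about $\Phi$ gives
\begin{gather*}
E-2h=2\int Rw_1+\mathcal Q(w)+O(n^3),\\
\mathcal Q(w)=\int\left\{\tfrac12|w'|^2+[V(X+\ep y)-\nu_\ep]|w|^2-g(X+\ep y)\Phi^2(3w_1^2+w_2^2)\right\}.
\end{gather*}
Take cutoffs with $\chi_1^2+\chi_2^2=1$ and derivatives $O(\ep^{1/2})$, such that $\chi_1=1$ for $|y|\le\ep^{-1/2}$ and $\chi_1=0$ for $|y|\ge2\ep^{-1/2}$. Then $\mathcal Q(w)=\mathcal Q(\chi_1w)+\mathcal Q(\chi_2w)+O(\ep n^2)$. The first term differs from the form in Eq.~(\ref{Wei}) by $O(\ep^{1/2}n^2)$, and the three projections there are small by Eqs.~(\ref{orth}) and (\ref{con}). The second term is at least $c\|\chi_2w\|^2$ by (B). With Eq.~(\ref{R}) we obtain
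\begin{equation}
cn^2-C\ep|X|n\le E-2h\le Cn^2+C\ep|X|n. \label{coer}
\end{equation}

\medskip\noindent\textbf{Equations of motion.}
Put $b=\dot a-k$ and $\alpha=\dot\theta-k\dot a+k^2/2+\nu_\ep$. Substitution of Eq.~(\ref{dec}) into Eq.~(\ref{nls}) gives
\begin{align}
\partial_tw_1&=-\partial_t\Phi+(\alpha+\dot ky)w_2+b(\Phi'+w_1')+L_-w_2+e_1, \label{w1}\\
\partial_tw_2&=-(\alpha+\dot ky)(\Phi+w_1)+bw_2'-R-L_+w_1+e_2. \label{w2}
\end{align}
The terms $e_1,e_2$ contain the nonlinearity in $w$ and the differences between the actual and frozen coefficients. Their integrals against $\Phi$, $y\Phi$ and $\Lambda\Phi$ are $O(\ep n+n^2)$. Also, $\dot k=O(\ep)$ by Eq.~(\ref{P}), and $\partial_t\Phi=\ep\dot a(g'/g)\Lambda\Phi$.

Differentiating the first condition in Eq.~(\ref{orth}) gives $\alpha=O(\ep+n+n|b|)$. In the derivative of the second, $\int y\Phi\,\partial_t\Phi=0$ and $\int y\Phi\Phi'=-1$. Equations (\ref{id}) and (\ref{con}) give $\int y\Phi L_-w_2=O(\ep^2n+n^2)$, so that $b=O(n|\alpha|+\ep n+n^2)$. Hence $\alpha=O(\ep+n)$, and the soliton velocity is
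\begin{equation}
\dot a=k+O(\ep n+n^2). \label{a}
\end{equation}

Next we expand Eq.~(\ref{P}) in $w$. The term independent of $w$ is $-2\ep W_\ep'+O(\ep^3|X|)$, since the dependence of $\Phi$ on $X$ contributes only $(g'/g)\int R\Lambda\Phi$ to $W_\ep'$. The linear term containing $V'$ is $\ep\,O(\ep n+n^2)$ by Eq.~(\ref{con}). Thus
\begin{equation}
\dot k=-\ep W_\ep'(X)+\ep g'(X)\int\Phi^3w_1+\ep\,O(\delta). \label{k}
\end{equation}
The remaining linear term is nearly a time derivative. Let $J=\int w_2\Lambda\Phi$. We use Eq.~(\ref{w2}), the identities $\int\Phi\Lambda\Phi=\int y\Phi\Lambda\Phi=0$, and Eqs.~(\ref{id}), (\ref{R}) and (\ref{con}), and find
\begin{equation}
\dot J=-g(X)\int\Phi^3w_1+O(\delta). \label{J}
\end{equation}

\medskip\noindent\textbf{Radiation bound.}
Since $W_\ep'=O(|X|)$, Eqs.~(\ref{a})--(\ref{J}) give
\[
\dot h=-\ep k(g'/g)\dot J+\ep\,O(\rho\delta).
\]
Since $g'(0)=0$, we also have $\frac{d}{dt}(kg'/g)=O(\ep\rho)$. Consider
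\[
F=E-2h-2\ep k(g'/g)J+C_1\ep^2\rho^2.
\]
For a large fixed $C_1$, Eq.~(\ref{coer}) shows that $F\asymp n^2+\ep^2\rho^2$. In the slow time $\tau=\ep t$ we have $d\rho^2/d\tau=O(\rho^2+\rho n)$, and therefore
\[
|dF/d\tau|\le C\rho(\ep^2\rho+\ep n+n^2)\le C\rho(\ep\sqrt F+F).
\]
Gronwall's inequality for $\ep+\sqrt F$ yields
\begin{equation}
n(\tau)\le Ce^{CS}\big[n(0)+\ep\rho(0)+\ep S\big],\qquad S=\int_0^\tau\rho\,d\tau'. \label{key}
\end{equation}
The elapsed time enters only through $S$. For the solutions below, $S$ is controlled by the distance travelled.

\section{Delayed and completely stopped soliton solutions}

In this section we first construct solitons with arbitrarily long delay. The stopped soliton is their limit.

\medskip\noindent\textbf{Solitons with arbitrarily long delay.}
Let $\psi_\kappa(z,0)=e^{i\kappa z}\varphi(z)$ with $0<\kappa\le\ep$. We claim that $X$ increases from $0$ to $L$ in a finite time $T_\kappa$, and that up to this time, uniformly in $\kappa$,
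\begin{equation}
n\le C\ep\rho,\qquad k=\sqrt{\kappa^2+U(X)}\,[1+O(\ep^2)],\qquad\frac{dX}{d\tau}=k\,[1+O(\ep^2)]. \label{kick}
\end{equation}

Initially $X=n=0$ and $k=\kappa$, and $E=2W_\ep(0)+\kappa^2$. Suppose that $n\le M\ep\rho$ on an initial time interval, with $M\ge1$. Equations (\ref{U}) and (\ref{coer}) give
\[
k^2=\kappa^2+U(X)+O(M^2\ep^2\rho^2).
\]
For $M\ep$ small, $k$ cannot vanish and $k\asymp\rho\asymp\kappa+|X|$. Equation (\ref{a}) gives $dX/d\tau=k[1+O(M^2\ep^2)]$, so $S\le CX\le CL$. By Eq.~(\ref{key}), $n\le C_2\ep\rho$ with $C_2\ge1$ independent of $M$. Taking $M=2C_2$ and then $\ep$ small proves the claim by continuity.

By uniqueness, $\psi_\kappa(z,-t)=\overline{\psi_\kappa(-z,t)}$. The pulse therefore enters at $z=-L/\ep$ and leaves at $z=L/\ep$, and at both places it is within $C\ep$ of the soliton $Q_L$ moving with speed $v$. The transit time is
\begin{equation}
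2T_\kappa=\frac{2+O(\ep^2)}{\ep}\int_0^L\frac{dX}{\sqrt{\kappa^2+U(X)}}. \label{T}
\end{equation}
It diverges as $\kappa\to0$, whereas the distortion bound $C\ep$ does not depend on $\kappa$.

\medskip\noindent\textbf{Completely stopped soliton.}
Let $Y(\tau)$ solve $Y'=\sqrt{U(Y)}$ with $Y(0)=-L$. Then $Y'(0)=v$, and $|Y|\le Ce^{-\lambda\tau}$ because $U=\lambda^2X^2+O(X^4)$.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (A) and (B). For all sufficiently small $\ep$, Eq.~(\ref{nls}) has a solution with $N=2$ such that, for all $t\ge0$ and suitable real phases $\vartheta(t)$ and $\theta_\infty$,}
\begin{gather}
\big\|\psi(t)-e^{i\vartheta+iY'z}Q_Y(z-Y/\ep)\big\|\le C\ep,\qquad Y=Y(\ep t), \label{t1}\\
|P/N|\le Ce^{-\lambda\ep t/2},\qquad\big\|\psi(t)-e^{i\theta_\infty-i\mu t}\varphi\big\|\le C\ep^{-2}e^{-\lambda\ep t/2}. \label{t2}
\end{gather}

\noindent\emph{Proof.} The solutions $\psi_\kappa(t-T_\kappa)$ start at $X=-L$. For $0\le t\le T_\kappa$ they have $X\le0$ and satisfy Eq.~(\ref{kick}), and $T_\kappa\to\infty$ as $\kappa\to0$. They are bounded in $H^1$, their time derivatives are bounded in $H^{-1}$, and $\dot X,\dot k,\dot\theta$ are bounded.

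Along a sequence $\kappa\to0$, the functions $X,k,e^{i\theta}$ thus converge locally uniformly. The fields converge locally uniformly in $(z,t)$, and weakly in $H^1$ for each $t$. The limit $\psi$ is a weak solution that is bounded in $H^1\subset L^\infty$. Such solutions are unique by Gronwall's inequality in $L^2$, so $\psi$ is the usual $H^1$ solution with data $\psi(0)$.

Weak lower semicontinuity of the norm and Eq.~(\ref{kick}) give, for all $t\ge0$,
\begin{equation}
\big\|\psi-e^{i\theta+iky}\Phi_X\big\|\le C\ep|X|,\qquad k=\sqrt{U(X)}\,[1+O(\ep^2)],\qquad\int_{-L}^X\frac{dX'}{\sqrt{U(X')}}=\tau[1+O(\ep^2)]. \label{lim}
\end{equation}
The last relation says that $X(\tau)=Y(\tilde\tau)$ with $\tilde\tau=\tau[1+O(\ep^2)]$. Hence $|X|\le Ce^{-\lambda\tau/2}$ and $|X-Y|+|k-Y'|\le C\ep^2$. This proves Eq.~(\ref{t1}).

Equation (\ref{lim}) also gives $P=O(|X|)$ and
\[
D(t):=\|\psi-e^{i\theta}\varphi\|\le C(|a|+|k|)\le C\ep^{-1}e^{-\lambda\ep t/2}.
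\]
In particular $N=2$, by conservation. It remains to control the phase. The function $p(t)=e^{i\mu t}\int\psi\varphi$ satisfies
\[
i\dot p=e^{i\mu t}\int g\varphi(\varphi^2-|\psi|^2)\psi=O(D),\qquad p=2e^{i\theta+i\mu t}+O(D).
\]
So $p$ tends to a limit $2e^{i\theta_\infty}$, with error $O(\ep^{-2}e^{-\lambda\ep t/2})$. This proves Eq.~(\ref{t2}). $\square$

\medskip
The convergence in Eq.~(\ref{t2}) is in the $H^1$ norm on the whole line, so no energy is reflected, transmitted or radiated. This cannot happen in a static lossless linear medium, where $\|\psi(t)-e^{-i\mu t}\varphi\|_{L^2}$ is constant for every bound state $\varphi$.

\medskip\noindent\textbf{Arrival of the soliton from infinity.}
Suppose now that the inhomogeneity is a localized hump:
\begin{itemize}
\item[(C)] $V=0$ and $g=1$ for $|X|\ge1$, $XV'(X)\le0$, $V''(0)<0$, and $|g'|\le C|V'|$.
\end{itemize}

\noindent\textbf{Theorem 2.} \emph{Assume (A)--(C) and take $L=2$. For all $t\le0$ the solution of Theorem 1 satisfies}
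\[
\big\|\psi(t)-e^{i\vartheta(t)+ivz}\sech(z-a(t))\big\|\le C\ep,\qquad\dot a=v+O(\ep).
\]

\noindent\emph{Proof.} We replace $\psi$ by $\overline{\psi(-z,-t)}$, so that $t\ge0$ and $a(0)=2/\ep+O(\ep)$. Write $\psi=e^{i\theta+ivy}f$ with $f=\sech y+r$, where $r$ satisfies Eq.~(\ref{orth}) with $\sech y$ in place of $\Phi$. Suppose that $\|r\|\le M\ep$ on an initial time interval. The projections used for Eq.~(\ref{a}), now with $k=v$ fixed, give $\dot a=v+O(M\ep)$. Thus $a\ge3/(2\ep)+vt/2$, and $|\psi|\le CM\ep$ for $z\le\max(a/2,1/\ep)$.

Set $\ell=\ep^{-2/3}$, $\chi=\operatorname{sgn}(z)(1-e^{-2|z|/\ell})$, $\zeta=\sqrt{\chi'}$ and $Z=\zeta\psi$. The local momentum law for $I=\Imag\int\chi\bar\psi\psi_z$ reads
\[
\dot I=\int\left[\chi'|\psi_z|^2+\tfrac14\chi''(|\psi|^2)_z\right]-\tfrac12\int g\zeta^2|\psi|^4-\ep\int\chi\left(V'|\psi|^2-\tfrac12g'|\psi|^4\right).
\]
The first integral equals $\int|Z_z|^2-|Z(0)|^2/\ell$. By (C), the last term is at least $\frac\ep2\int|\chi V'||\psi|^2\ge c\ep^2\ell^2\int_{\ell/8}^{\ell/4}|Z|^2$. Averaging $|Z(0)|^2\le2|Z(z)|^2+2z\int|Z_z|^2$ over $\ell/8\le z\le\ell/4$ gives
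\[
\frac{|Z(0)|^2}{\ell}\le\frac{16}{\ell^2}\int_{\ell/8}^{\ell/4}|Z|^2+\frac12\int|Z_z|^2.
\]
As $\ep^2\ell^2\gg\ell^{-2}$, we obtain $\dot I\ge\frac12\int|Z_z|^2-C\int\zeta^2|\psi|^4$.

The region $z>a/2$ contributes $O(e^{-a/\ell})$ to the last integral. The rest is $G=\int_{z<a/2}\zeta^{-2}|Z|^4$, which we integrate by parts as in Ref.~\cite{KMM}, using $\zeta^{-2}=\frac\ell2\operatorname{sgn}(z)(\zeta^{-2})'$. The boundary terms at $z=0$ are nonpositive, so
\[
G\le Ce^{-a/\ell}+C\ell M\ep\,G^{1/2}\|Z_z\|_{L^2}.
\]
Hence $G\le Ce^{-a/\ell}+CM^2\ep^{2/3}\int|Z_z|^2$, and $\dot I\ge-Ce^{-a/\ell}$ for small $\ep$. Integration gives $I(t)\ge I(0)-\ep^2$.

Now put $m=1-\chi\in[0,2]$ and consider
\begin{align*}
\mathcal F&=E-vI+\tfrac12(1+v^2)N-\tfrac23\\
&=\int\left\{\tfrac12|f'+ivmf|^2+\left[\tfrac12+V+v^2m\left(1-\tfrac m2\right)\right]|f|^2-\tfrac12g|f|^4\right\}-\tfrac23.
\end{align*}
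The square bracket is at least $1/2$, and $m$, $V$ and $g-1$ are exponentially small or zero near the soliton. The cutoff argument used for Eq.~(\ref{coer}) therefore gives $c\|r\|^2-\ep^2\le\mathcal F\le C\|r\|^2+\ep^2$. Since $\mathcal F(t)\le\mathcal F(0)+v\ep^2$, we find $\|r\|\le C\ep$ with $C$ independent of $M$. Choosing $M=2C$ completes the proof. $\square$

\section{Stopping of general pulses with a finite frequency shift}

The input in Theorem 1 carries a small correction that depends on the waveguide. In this section we show that permanent trapping does not require this correction. It is enough to tune one number.

\medskip\noindent\textbf{Theorem 3.} \emph{Assume (A) and (B), and fix $M_0$. Let $\ep$ be sufficiently small, and let $u$ satisfy $N(u)=2$ and $\|u-Q_L\|\le M_0\ep$. There is a number $q=v-P(u)/2+O(\ep^2)$ such that the solution with data $e^{iqz}u(z+L/\ep)$ has the form (\ref{dec}) with $\|w\|\le C\ep$ for all $t\ge0$, and}
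\[
|a(t)|\le C\ep,\qquad|\dot a(t)|\le C\ep^2\qquad\text{\emph{for all large }}t.
\]
\emph{The constants may depend on $M_0$.}

\medskip\noindent\emph{Proof.} We have $k(0)=q+P(u)/2$. We parametrize $q$ by $k(0)=\sqrt{v^2+\sigma\ep^2}$ with $|\sigma|\le A$, where $A$ is chosen below. Initially $n=O(\ep)$ and $X=-L+O(\ep^2)$. Equations (\ref{U}) and (\ref{coer}) then give
\begin{equation}
k^2=U(X)+\sigma\ep^2+O(\ep^2+n^2), \label{sig}
\end{equation}
with constants independent of $A$.

Consider first the motion up to $X=-K\ep$, with $K$ large. As long as $U/2\le k^2\le3U/2$ and $dX/d\tau\ge k/2$, we have $S\le C$. Equation (\ref{key}) then gives $n\le C_3\ep$, and the error in Eq.~(\ref{sig}) is at most $C_4\ep^2$. Neither constant depends on $A$ or $K$. Take $A=C_4+2$, then $K$ with $U(X)>2(A+C_4)\ep^2$ for $K\ep\le|X|\le2L$, and finally $\ep$ small. By Eqs.~(\ref{sig}) and (\ref{a}) the assumed inequalities hold strictly, so they persist. The soliton thus reaches $X=-K\ep$ transversally, at a time $\tau_1$ that is continuous in $\sigma$.

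Put $\xi=k+\lambda X$ and $\eta=k-\lambda X$. At $\tau_1$ we have $\lambda K\ep<\eta<3\lambda K\ep$ and $|\xi\eta-\sigma\ep^2|\le(C_4+1)\ep^2$. Hence $\pm\xi\ge d\ep$ for $\sigma=\pm A$, where $d=1/(3\lambda K)$. By continuity there is an interval $[\sigma_-,\sigma_+]$ on which $|\xi(\tau_1)|\le d\ep$, with $\xi(\tau_1)=\pm d\ep$ at $\sigma_\pm$.

Consider next the rectangle $|\xi|\le d\ep$, $|\eta|\le3\lambda K\ep$. Inside it $\rho=O(\ep)$ and $E-2h=O(\ep^2)$. Equation (\ref{coer}) therefore gives $n=O(\ep)$, however long the solution stays there. Equations (\ref{a}) and (\ref{k}) become
\[
d\xi/d\tau=\lambda\xi+O(\ep^2),\qquad d\eta/d\tau=-\lambda\eta+O(\ep^2).
\]
A solution can leave the rectangle only through $\xi=d\ep$ or $\xi=-d\ep$, and it does so transversally. The two corresponding sets of $\sigma$ are disjoint, nonempty and relatively open, so they cannot cover $[\sigma_-,\sigma_+]$. For some $\sigma$ the solution never leaves.

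For this solution $|\xi|\le C\ep^2$ for all $\tau\ge\tau_1$, since otherwise $\xi$ would grow exponentially. Also $|\eta|\le C\ep^2+C\ep e^{-\lambda(\tau-\tau_1)}$. Thus $|X|+|k|\le C\ep^2$ for large $t$, and Eq.~(\ref{a}) finishes the proof. $\square$

\section{Explicit results for three types of waveguides}

In this section we exhibit parameters that satisfy the conditions above. Let $B(X)\ge0$ be smooth, even, nonincreasing in $|X|$ and zero for $|X|\ge1$, with $B(0)=1$ and $B''(0)<0$. An example is $B=\exp[-X^2/(1-X^2)]$ for $|X|<1$. Take $L=2$, so that the input lies in the uniform section. Any soliton of that section can be scaled to $e^{ivz}\sech z$ with $v>0$, provided that it moves toward the hump.

\medskip\noindent\textbf{Varying cutoff and nonlinearity, for every $v>0$.}
We impose the constraint
\begin{equation}
V=\tfrac34v^2B,\qquad g^2=1+2V. \label{design}
\end{equation}
Then $\nu=-1/2<\inf V$, $W=\frac12v^2B-\frac16$ and $g'=V'/g$. Conditions (A)--(C) hold, and Theorems 1--3 apply. A soliton of any amplitude and speed can therefore be stopped.

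\medskip\noindent\textbf{Constant nonlinearity, for $v<1$.}
Take $g=1$ and $V=\frac12v^2B$. Condition (B) is equivalent to $v<1$, and Theorems 1--3 apply again.

\medskip\noindent\textbf{Constant cutoff, for $v<1/\sqrt3$.}
Take $V=0$ and $g^2=1-3v^2B$. Conditions (A) and (B) hold, and Theorems 1 and 3 apply.

\medskip
In all three cases $U=v^2(1-B)$. Theorems 1 and 3 do not need compact support, so one can also take $B=\sech^2X$, with $v_0$ in place of $v$ in the coefficients. The input speed is then $v_0\tanh L$, and the trajectory and velocity in Eq.~(\ref{t1}) are elementary:
\[
\sinh Y=-e^{-v_0\ep t}\sinh L,\qquad Y'=\frac{v_0}{\sqrt{1+e^{2v_0\ep t}/\sinh^2L}}.
\]

\section{Conclusion}

We have shown that a static lossless Kerr waveguide can stop a bright soliton completely. The near stopping of Ref.~\cite{KT} requires an unbounded frequency shift. Here the frequency shift and all coefficients are bounded, the velocity tends to zero exponentially, and the whole pulse ends in a standing wave at a finite point. Nearby inputs of the same optical energy, including the pure sech pulse, are held at that point forever, up to $O(\ep)$ errors, after one parameter is tuned.

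The result has limits. It concerns bright solitons only, and we do not treat the dark and periodic waves of Ref.~\cite{KT}. The radiationless input is known explicitly only up to $O(\ep)$, and we give no numerical threshold for $\ep$. The stored state is unstable. This is unavoidable for complete stopping in a time-reversible medium, because the reversed solution starts arbitrarily close to that state and leaves it. The instability also provides the readout: by Eq.~(\ref{kick}), an arbitrarily weak phase gradient releases the stored pulse as a soliton with its original speed, up to an error $O(\ep)$.

\end{document}
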